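# Order of accuracy and ghost sheets of the flow curvature manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Flow Curvature Method approximates the slow invariant manifold of an $n$-dimensional singularly perturbed system by the zero set of $\det(X',X'',\dots,X^{(n)})$. Ginoux identified this approximation with Fenichel's up to first order in $\varepsilon$. Under a transversality condition, we prove that the error has order $\varepsilon^n$ and compute its leading coefficient, for any numbers of fast and slow variables. For generic analytic systems with one fast variable we then determine the whole zero set near the critical manifold. It has exactly $n(n-1)/2$ complex sheets for systems in standard form, and $n(n+1)/2$ in general. One sheet gives the approximation. The others are ghosts, at distances $\varepsilon^\alpha$ whose rational exponents are the slopes of the corner cut polygon. Real ghosts are always present when $n\ge4$, although normal hyperbolicity is never lost. For several fast variables we determine the possible exponents.

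## I. Introduction

In a system with two time scales, the long-term motion is organized by slow invariant manifolds. Fenichel [2] proved that they exist near a normally hyperbolic manifold of equilibria of the fast equations. Their expansion in the small parameter $\varepsilon$ can then be computed term by term, which is the *Geometric Singular Perturbation Method*.

Other methods give an implicit equation directly. The *Zero-Derivative Principle* (ZDP) sets a time derivative of the fast variables to zero [3, 4]. The *Intrinsic Low-Dimensional Manifold* (ILDM) [5] and the *Tangent Linear System Approximation* [6] require the velocity to lie in the slow eigenspace of the Jacobian. The *Flow Curvature Method* [7] requires the highest curvature of the trajectories to vanish.

Ginoux [1] sorted these methods into two families and compared them. His main result identifies the flow curvature manifold with the Fenichel manifold up to first order in $\varepsilon$. He suggests that the order is $n$ in dimension $n$, and checks this for the Van der Pol system. He also identifies the method with the ILDM, and attributes its spurious branches, or *ghosts*, to the loss of normal hyperbolicity.

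The closest other results are the following.

- Ginoux and Llibre [8] state the errors $O(\varepsilon^2)$ and $O(\varepsilon^3)$ in dimensions two and three. They treat Lie derivatives of the planar determinant, and propose the $p$-th curvature for systems with $p$ slow variables.
- Benoît, Brøns, Desroches and Krupa [9] extend the ZDP to further test functions and discuss their ghosts. Ghosts of the ILDM are studied in [10].
- The error of the ILDM is of order $\varepsilon^2$ [11], and the accuracy of the ZDP is established in [3, 4].
- The flow curvature manifold is not invariant in general, as Lebiedz and Poppe note [12].

This paper has two aims. The first is the exact order and leading error of the method in every dimension, for every curvature from the $p$-th upwards and for all Lie derivatives of the determinant (Theorem 4). Its low-dimensional cases should be regarded as known. The second is to find all the other zeros of the determinant near the critical manifold (Theorems 5 and 6, with genericity in Proposition 7). We know of no earlier count or location of these ghosts in general dimension.

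The main observation is that the determinant is a Wronskian whose dominant terms are indexed by the *corner cuts* of Onn and Sturmfels [13]. Such Wronskians are known in foliation theory as extactic polynomials [14].

## II. Singular Perturbation-Based Methods

### A. Singularly perturbed dynamical systems

We consider a smooth family
$$X'=F(X,\varepsilon),\qquad X\in\mathbb R^n,\quad n=m+p,\quad m,p\ge1, \tag{1}$$
under the following assumption.

**(H)** $F(\cdot,0)$ vanishes on a $p$-dimensional manifold $M_0$. At each $P\in M_0$, the matrix $J=D_XF(P,0)$ has $m$ eigenvalues $\lambda_1,\dots,\lambda_m$ with nonzero real part.

Then $\mathbb R^n=T_PM_0\oplus E_P$, where $E_P$ is the range of $J$, and $J$ is invertible on $E_P$. The *reduced field* is the projection of $\partial_\varepsilon F(P,0)$ on $T_PM_0$ along $E_P$. Its time is denoted by $\tau$. The systems of [1] are those in *standard form*,
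$$x'=f(x,y,\varepsilon),\qquad y'=\varepsilon g(x,y,\varepsilon),\qquad x\in\mathbb R^m,\ y\in\mathbb R^p. \tag{2}$$

Let $L=F\cdot\nabla$. The vector $X_j=L^jX$ is the $j$-th time derivative of the trajectory through $X$. Similarly, let $Z_j(P)\in\mathbb R^n$ be the $j$-th $\tau$-derivative of the reduced trajectory through $P$.

### B. Fenichel geometric theory

We work over a closed coordinate ball of $M_0$ and use the following theorem [2].

*For any finite $r$ and small $\varepsilon\ge0$, there is an embedding $\iota(P,\varepsilon)$, jointly $C^r$, with $\iota(P,0)=P$, whose image $M_\varepsilon$ is locally invariant. The flow on $M_\varepsilon$ is $P'=\varepsilon\Gamma(P,\varepsilon)$, where $\Gamma(\cdot,0)$ is the reduced field.*

We take $r$ as large as needed, and $M_\varepsilon$ is any such manifold. The map $(P,v)\mapsto\iota(P,\varepsilon)+v$, for small $v\in E_P$, gives coordinates near $M_\varepsilon$ whose distortion is bounded uniformly in $\varepsilon$.

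### C. Zero-Derivative Principle

The next statement is the mechanism of the ZDP [3, 4], in a form that also covers curvature conditions. The variable $u\in E_P$ ranges over any fixed bounded set, and $O(\varepsilon)$ is meant in the $C^1$ norm in $(P,u)$.

**Proposition 1.** *Fix $\ell\ge1$. At the point $X=\iota(P,\varepsilon)+\varepsilon^\ell u$,*
$$\varepsilon^{-j}X_j=Z_j+O(\varepsilon)\quad(j<\ell),\qquad \varepsilon^{-\ell}X_\ell=Z_\ell+J^\ell u+O(\varepsilon). \tag{3}$$
*Let $H=H_0(P)+O(\varepsilon)$ be a field of $k$-planes with $H_0+E_P=\mathbb R^n$. Then $\{X_\ell\in H\}$ is a $k$-dimensional manifold, $O(\varepsilon)$-close to the affine bundle*
$$\{u\in E_P:\ Z_\ell+J^\ell u\in H_0\}.$$

*Proof.* On $M_\varepsilon$ we have $X_j=\varepsilon^j(\Gamma\cdot\nabla)^j\iota=\varepsilon^j(Z_j+O(\varepsilon))$. Differentiating $X_{j+1}=(D_XX_j)F$ at a zero of $F(\cdot,0)$ gives $D_XX_j(P,0)=J^j$ by induction. So the displacement $\varepsilon^\ell u$ changes $X_j$ by
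$$\varepsilon^\ell\int_0^1D_XX_j(\iota+\theta\varepsilon^\ell u,\varepsilon)\,u\,d\theta=\varepsilon^\ell\big(J^ju+O(\varepsilon)\big).$$
This proves (3).

Write $H$ locally as the kernel of a linear map $\pi_0(P)+O(\varepsilon)$ onto $\mathbb R^{n-k}$. The condition $X_\ell\in H$ becomes $\pi_0(Z_\ell+J^\ell u)=O(\varepsilon)$. By assumption, $\pi_0J^\ell$ maps $E_P$ onto $\mathbb R^{n-k}$. Split $u=u'+u''$, with $u'$ in the kernel of this map and $u''$ in a complement. The equation takes the form $u''=u''_0(P)+O(\varepsilon)$. By the contraction principle it has one solution for each $(P,u')$, and this solution is $C^1$. The dimension is $p+m-(n-k)=k$. ∎

When $k=p$, let $\pi_{H_0}$ be the projection on $E_P$ along $H_0$. The manifold is then the graph
$$X=\iota(P,\varepsilon)-\varepsilon^\ell J^{-\ell}\pi_{H_0}Z_\ell+O(\varepsilon^{\ell+1}). \tag{4}$$
The ZDP for (2) is the case $H=\{x=0\}$.

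### D. Normal form

For the study of ghosts we assume that $F$ is real analytic. Fix $P_0\in M_0$ and an integer $K\ge2$, and assume:

**(NR)** At $P_0$, the numbers $\beta\cdot\lambda$, for $\beta\in\mathbb N^m$ with $|\beta|\le K$, are pairwise distinct.

Here $\mathbb N$ contains $0$. The condition is automatic for $m=1$. The following Poincaré–Dulac normal form is classical (compare [15]).

**Proposition 2.** *There is a holomorphic chart $X=\Psi(\eta,w,\varepsilon)$, with $(\eta,w)\in\mathbb C^p\times\mathbb C^m$ and $\Psi(\eta_0,0,0)=P_0$, in which*
$$\eta'\equiv\varepsilon G(\eta,\varepsilon),\qquad w_i'\equiv\Lambda_i(\eta,\varepsilon)w_i\pmod{I^K}, \tag{5}$$
*where $I$ is the ideal generated by $w_1,\dots,w_m,\varepsilon$. At $\varepsilon=0$, the set $w=0$ is $M_0$, the field $G$ is the reduced field, and $\partial_{w_i}\Psi$ is an eigenvector along $M_0$ with eigenvalue $\Lambda_i=\lambda_i$. On $M_\varepsilon$ we have $w=O(\varepsilon^K)$. For $m=1$ the chart is real.*

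*Proof.* Start from $X=P(\eta)+\sum w_ie_i(\eta)$, where $P$ parametrizes $M_0$ and the $e_i$ are eigenvectors. Modulo $I^2$,
$$\eta'\equiv\varepsilon G(\eta,0),\qquad w_i'\equiv\lambda_iw_i+\varepsilon b_i(\eta).$$
Replacing $w_i$ by $w_i+\varepsilon b_i/\lambda_i$ removes $b_i$.

Now proceed by increasing degree $|\beta|+d=2,\dots,K-1$.

- A term $a(\eta)w^\beta\varepsilon^d$ of $\eta'$ with $\beta\ne0$ is removed by replacing $\eta$ with $\eta-aw^\beta\varepsilon^d/(\beta\cdot\lambda)$.
- A term $a(\eta)w^\beta\varepsilon^d$ of $w_i'$ with $w^\beta\ne w_i$ is removed by replacing $w_i$ with $w_i-aw^\beta\varepsilon^d/(\beta\cdot\lambda-\lambda_i)$.

The denominators are nonzero by (NR). Since $\eta'\in I$, each substitution changes the remaining terms only in higher degree. This gives (5).

Finally let $\bar w(P,\varepsilon)$ be the value of $w$ at $\iota(P,\varepsilon)$. It vanishes at $\varepsilon=0$ and satisfies $\varepsilon\Gamma\cdot\nabla\bar w_i=\Lambda_i\bar w_i+O(\varepsilon^K)$. Hence its Taylor coefficients in $\varepsilon$ of orders $1,\dots,K-1$ vanish one after another. ∎

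## III. Curvature-Based Methods

### A. Intrinsic Low-Dimensional Manifold Method

Let $H$ be the spectral subspace of $D_XF(X,\varepsilon)$ that belongs to its $p$ small eigenvalues. The ILDM is the set $\{X_1\in H\}$. We have $X_2=(D_XF)X_1$, and $D_XF$ is invertible on the complementary spectral subspace. So the ILDM is also the set $\{X_2\in H\}$.

It is therefore given by (4) with $\ell=2$ and $H_0=T_PM_0$. Its error has exact order $\varepsilon^2$ wherever $Z_2\notin T_PM_0$. This recovers the result of Kaper and Kaper [11].

### B. Flow Curvature Method

The *flow curvature manifold* is the zero set of
$$\phi=\det(X_1,\dots,X_n).$$
More generally, for $\ell>k$ put
$$\mathcal C_{k,\ell}=\{X_1\wedge\dots\wedge X_k\wedge X_\ell=0\}.$$
Thus $\mathcal C_{k,k+1}$ is the locus where the $k$-th curvature of the trajectories vanishes, and $\mathcal C_{n-1,n}=\{\phi=0\}$.

For functions $h=(h_1,\dots,h_N)$, let $W(h)=\det(L^{i-1}h_\mu)_{1\le i,\mu\le N}$ be their Wronskian along the flow. We treat two cases together. In both, $\Phi=W(h)$.

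| case | $N$ | $h$ | $\Phi$ |
|---|---|---|---|
| general: system (1) | $n+1$ | $1$ and the coordinates of $X$ | $\phi$ |
| standard: system (2) with $m=1$ | $n$ | $f,g_1,\dots,g_{n-1}$ | $\varepsilon^{1-n}\phi$ |

From now on $K=\binom N2+1$. Note that $K\ge N$ and $K\ge n$.

### C. Expansion of the flow curvature determinant

Let $\varphi_s$ be the flow of $G(\cdot,\varepsilon)$. Define vectors $h_{\beta,d}\in\mathbb C^N$ by the Taylor expansion
$$h\big(\Psi(\varphi_s\eta,w,\varepsilon),\varepsilon\big)=\sum_{\beta,d}h_{\beta,d}(\eta,\varepsilon)\,w^\beta s^d .$$
For a set $S$ of $N$ points $(\beta,d)\in\mathbb N^m\times\mathbb N$, let $\beta(S)$ and $d(S)$ be the sums of their coordinates. Put
$$\Delta_S(\eta)=\det\big(h_{\beta,d}(\eta,0)\big)_{(\beta,d)\in S},$$
and let $V_S(\eta)$ be the Wronskian at $t=0$ of the functions $t^de^{(\beta\cdot\lambda)t}$, $(\beta,d)\in S$. The product $\Delta_SV_S$ does not depend on how $S$ is ordered.

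Given $\omega\in(0,\infty)^m$, assign to $(\beta,d)$ the *weight* $\omega\cdot\beta+d$. List the weights of all lattice points, with repetitions, as $\nu_1\le\nu_2\le\cdots$, and put $\nu=\nu_1+\dots+\nu_N$. Let $B$ be the set of points of weight less than $\nu_N$, and $Q$ the set of points of weight equal to $\nu_N$. Write
$$q=|Q|,\qquad j=N-|B|.$$
The $N$-point sets of least total weight, called *minimizers*, are the sets $B\cup T$ with $T\subset Q$ and $|T|=j$.

We call $\omega$ *critical* if $\nu_N=\nu_{N+1}$, that is, if $j<q$. For noncritical $\omega$ the minimizer is unique. A set arising in this way is a *corner cut* [13]. There are finitely many corner cuts of size $N$.

**Proposition 3.** *As $\varepsilon\to0^+$, locally uniformly in $(\eta,\zeta)$,*
$$\varepsilon^{-\nu}\,\Phi\big|_{w_i=\varepsilon^{\omega_i}\zeta_i}\ \longrightarrow\ \mathcal E_\omega(\eta,\zeta)=\sum_{S\text{ minimizer}}\Delta_SV_S\,\zeta^{\beta(S)}. \tag{6}$$
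*Every $V_S$ in this sum is nonzero.*

*Proof.* Let $L^0$ be the vector field on the right of (5). Both $L$ and $L^0$ preserve $I^K$, and $L-L^0$ maps every function into $I^K$. Hence $L^ih\equiv(L^0)^ih\pmod{I^K}$ for all $i$.

The trajectories of $L^0$ are $\eta(t)=\varphi_{\varepsilon t}\eta$ and $w_i(t)=w_i\exp\int_0^t\Lambda_i$. Along them,
$$h=\sum_{\beta,d}h_{\beta,d}\,w^\beta\varepsilon^d\,U_{\beta,d}(t),\qquad U_{\beta,d}(t)=t^d\exp\int_0^t\beta\cdot\Lambda(\varphi_{\varepsilon t'}\eta,\varepsilon)\,dt'.$$
Modulo $I^K$, only the terms with $|\beta|+d<K$ contribute to the derivatives at $t=0$. At $\varepsilon=0$ we have $U_{\beta,d}=t^de^{(\beta\cdot\lambda)t}$. The Cauchy–Binet formula therefore gives a finite sum
$$\Phi\equiv\sum_S\big(\Delta_SV_S+O(\varepsilon)\big)\,w^{\beta(S)}\varepsilon^{d(S)}\pmod{I^K}, \tag{7}$$
with coefficients holomorphic in $(\eta,\varepsilon)$.

Lowering a coordinate lowers the weight. So every minimizer is closed under lowering coordinates, and lies in $|\beta|+d\le N-1$. In particular it occurs in (7).

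Put $\theta=\min(1,\omega_1,\dots,\omega_m)$. The first $N$ points on the lightest axis show that $\nu\le\binom N2\theta$. The remainder in (7) is $O(\varepsilon^{K\theta})=o(\varepsilon^\nu)$, and (6) follows.

For a minimizer $S$, condition (NR) shows that the functions $t^de^{(\beta\cdot\lambda)t}$ form a fundamental system of a linear differential equation of order $N$ with constant coefficients. Hence $V_S\ne0$. ∎

## IV. Comparison of Singular Perturbation and Curvature-Based Methods

### A. Order of accuracy

Here $F$ need only be smooth. Let $O_k=\operatorname{span}(Z_1,\dots,Z_k)$ be the osculating space of the reduced trajectory. We use the following transversality condition.

**(T$_k$)** $\dim O_k=k$ and $O_k+E_P=\mathbb R^n$.

For a planar system, (T$_1$) only says that $P$ is not an equilibrium of the reduced field.

**Theorem 4.** *Let $p\le k\le n-1$ and $\ell>k$, and assume (T$_k$).*

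(a) *In the coordinates $X=\iota(P,\varepsilon)+\varepsilon^\ell u$, with $u$ bounded, $\mathcal C_{k,\ell}$ is a $k$-dimensional manifold, $O(\varepsilon)$-close in $C^1$ to $\{Z_\ell+J^\ell u\in O_k\}$. Its distance from $\iota(P,\varepsilon)$ has exact order $\varepsilon^\ell$ if $Z_\ell\notin O_k$, and is $O(\varepsilon^{\ell+1})$ otherwise.*

(b) *Let $k=n-1$, $i\ge0$ and $\ell=n+i$. In the same coordinates, $\{L^i\phi=0\}$ is a hypersurface, $O(\varepsilon)$-close in $C^1$ to*
$$\det(Z_1,\dots,Z_{n-1},J^{n+i}u)+\frac{d^i}{d\tau^i}\det(Z_1,\dots,Z_n)=0. \tag{8}$$

*In particular, suppose that $m=1$, with fast eigenvalue $\lambda$ and eigenvector $e$. Then $\{L^i\phi=0\}$ contains the* principal sheet
$$X=\iota(P,\varepsilon)-\Big(\frac{\varepsilon}{\lambda}\Big)^{n+i}\ \frac{\frac{d^i}{d\tau^i}\det(Z_1,\dots,Z_n)}{\det(Z_1,\dots,Z_{n-1},e)}\ e+O(\varepsilon^{n+i+1}). \tag{9}$$

*Proof.* (a) By (3), the vectors $X_1,\dots,X_k$ are independent and span a plane $H=O_k+O(\varepsilon)$. So $\mathcal C_{k,\ell}=\{X_\ell\in H\}$, and Proposition 1 applies. The limiting affine space over $P$ contains $u=0$ exactly when $Z_\ell\in O_k$. This gives the distances.

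(b) By Leibniz's rule, $L^i\phi$ is an integer combination of determinants $\det(X_{j_1},\dots,X_{j_n})$ with $j_1<\dots<j_n$ and $j_1+\dots+j_n=\binom{n+1}2+i$. The same combination of the $Z_j$ equals $\frac{d^i}{d\tau^i}\det(Z_1,\dots,Z_n)$.

All indices are at most $n+i$. This value occurs only in $\det(X_1,\dots,X_{n-1},X_{n+i})$, whose coefficient is $1$. By (3), $\varepsilon^{-\binom{n+1}2-i}L^i\phi$ therefore equals the left side of (8) plus $O(\varepsilon)$. Its linear part in $u$ is nonzero by (T$_{n-1}$), and we conclude as in Proposition 1. ∎

With $k=p$, part (a) gives a manifold of the same dimension as $M_\varepsilon$, for any number of fast variables. It is the graph (4) with $H_0=O_p$. Thus the ZDP, the ILDM and the $p$-th curvature all obey (4), with different choices of $\ell$ and $H_0$.

Transversality cannot be dropped. Suppose that $\det(Z_1,\dots,Z_{n-1},\cdot)$ vanishes on $E_P$ while $\det(Z_1,\dots,Z_n)\ne0$. The computation in (b) then shows that $\phi$ has no zero within $O(\varepsilon^n)$ of $\iota(P,\varepsilon)$.

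### B. Scales of the flow curvature manifold

Theorem 4 describes a very thin neighbourhood of $M_\varepsilon$. We now look at all scales, first with any number of fast variables. The argument follows the pattern of Kapranov's theorem in tropical geometry [16].

**Theorem 5.** *Consider the general case $N=n+1$, with $F$ analytic and satisfying (NR). Assume that $\Delta_S(\eta_0)\neq0$ for every corner cut $S$ of size $N$. For $\omega\in(0,\infty)^m$, the following are equivalent.*

(i) *For all small $\varepsilon>0$, $\phi$ has a complex zero with $\eta=\eta_0$ and with $|w_i|$ of exact order $\varepsilon^{\omega_i}$ for every $i$.*

(ii) *$\omega$ is critical.*

*Proof.* If $\omega$ is not critical, $\mathcal E_\omega(\eta_0,\cdot)$ is a nonzero monomial. It has no zero in $(\mathbb C^*)^m$, so (6) excludes (i).

Let $\omega$ be critical. Distinct points of $Q$ have distinct $\beta$, so we can choose $\xi\in\mathbb R^m$ such that $\xi\cdot\beta$ separates them. Among the minimizers, $\xi\cdot\beta(S)$ then has a unique minimum and a unique maximum. These two values differ because $0<j<q$.

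The two extreme sets are the unique minimizers for $\omega\pm\delta\xi$ with $\delta>0$ small, so they are corner cuts. Hence $\mathcal E_\omega(\eta_0,\cdot)$ has at least two monomials, and therefore a zero in $(\mathbb C^*)^m$. Take a complex line through this zero on which $\mathcal E_\omega$ does not vanish identically. Hurwitz's theorem on that line gives (i). ∎

### C. Ghost sheets with one fast variable

Let $F$ be analytic and $m=1$, in either of the two cases. We write $(r,d)$ for lattice points, $r(S)$ for $\beta(S)$, and $\alpha$ for $\omega$. Three corner cuts play a special role:
$$S^{\rm col}=\{(0,d)\}_{d<N},\qquad S^{\rm row}=\{(r,0)\}_{r<N},\qquad S^1=\{(0,d)\}_{d<N-1}\cup\{(1,0)\}.$$
The set $S^{\rm col}$ is the unique minimizer for $\alpha>N-1$, and $S^{\rm row}$ is the unique minimizer for small $\alpha$. The set $S^1$ is the unique minimizer exactly when
$$\max(N-2,\alpha)<\min(N-1,\ \alpha+1,\ 2\alpha).$$
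This is the interval
$$\alpha_*<\alpha<N-1,\qquad \alpha_*=\max\big(N-3,\ \tfrac N2-1\big).$$

The condition $\Delta_{S^1}\ne0$ is equivalent to (T$_{n-1}$). In the general case, the coefficients of $X$ at $(0,d)$ and $(1,0)$ are $Z_d/d!$ and an eigenvector $e$. In the standard case, $f_{0,d}=0$, $f_{1,0}\neq0$ and $g_{0,d}=\frac1{d!}\,d^{d+1}y/d\tau^{d+1}$ at $\varepsilon=0$. In both cases $\Delta_{S^1}$ is a nonzero multiple of $\det(Z_1,\dots,Z_{n-1},e)$.

We call the critical values $\alpha<N-1$ the *ghost exponents*. They are finitely many rational numbers and depend only on $N$. Let $\alpha=a/b$ be one of them, in lowest terms. Then
$$Q=\{(r_i,d_i)=(r_0+ib,\ d_0-ia):\ 0\le i<q\},$$
and (6) takes the form
$$\mathcal E_\alpha=\zeta^{\,r^-}\,\mathcal P_\alpha(\eta,\zeta^b),\qquad\deg\mathcal P_\alpha\le j(q-j).$$
Here $r^-\ge1$ is the least value of $r(S)$ over the minimizers.

The constant term of $\mathcal P_\alpha$ comes only from the first $j$ points of $Q$. Its coefficient of degree $j(q-j)$ comes only from the last $j$ points. Together with $B$, these are the corner cuts for weights just above and just below $\alpha$.

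Our genericity conditions, imposed at $\eta_0$ in a chart as in Proposition 2, are the following.

**(G1)** $\Delta_S\ne0$ for every corner cut $S\ne S^{\rm col}$ of size $N$.

**(G2)** $\mathcal P_\alpha$ has simple roots for every ghost exponent $\alpha$.

**Theorem 6.** *Assume (G1) and (G2). There is $\rho>0$ such that the following holds for real $\eta$ near $\eta_0$ and small $\varepsilon>0$.*

(a) *The determinant $\phi$ has exactly $\binom N2$ complex zeros in $|w|<\rho$, all simple. One of them is the principal sheet, $w=O(\varepsilon^n)$. For each ghost exponent $\alpha=a/b$, exactly $b\,j(q-j)$ of them are ghost sheets*
$$w=\varepsilon^\alpha\big(\zeta(\eta)+O(\varepsilon^{1/b})\big),\qquad\mathcal P_\alpha(\eta,\zeta^b)=0,\quad\zeta\ne0 .$$
*There are no others.*

(b) *A ghost sheet is real exactly when $\zeta$ is real. If $N\ge4$, at least one ghost sheet is real.*

(c) *For some $c>0$, the principal sheet is the only zero in $|w|\le c\,\varepsilon^{\alpha_*}$. This part needs only (T$_{n-1}$). For $N\geq3$ the exponent $\alpha_*$ is optimal.*

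(d) *For every $i\ge1$ and every ghost exponent $\alpha$, the function $L^i\phi$ also has $b\,j(q-j)$ zeros of exact order $\varepsilon^\alpha$, counted with multiplicity.*

*Proof.* (a) At $\varepsilon=0$, only sets with $d(S)=0$ remain in (7). Among them, $S^{\rm row}$ alone has the least $r(S)$, namely $\binom N2<K$. Therefore
$$\Phi(\eta,w,0)=w^{\binom N2}\big(\Delta_{S^{\rm row}}V_{S^{\rm row}}+O(w)\big). \tag{10}$$
By Rouché's theorem, $\Phi$ has exactly $\binom N2$ zeros in a fixed small disc, counted with multiplicity.

Fix a ghost exponent, and put $\delta=\varepsilon^{1/b}$ and $w=\delta^a\zeta$. By (7), $\varepsilon^{-\nu}\Phi$ is holomorphic in $(\eta,\zeta,\delta)$ and equals $\mathcal E_\alpha$ at $\delta=0$. By (G1) and (G2), $\mathcal E_\alpha$ has $b\,j(q-j)$ nonzero roots, all simple. The implicit function theorem continues each of them to a ghost sheet.

As $\alpha$ increases from $0$ to just below $N-1$, the value $r(S)$ of the minimizer falls from $r(S^{\rm row})=\binom N2$ to $r(S^1)=1$. It changes only at ghost exponents. There the last $j$ points of $Q$ are replaced by the first $j$, so it drops by $b\,j(q-j)$. Hence we have found $\binom N2-1$ distinct ghost sheets.

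Theorem 4 supplies the principal sheet. It is $C^1$-close to $M_\varepsilon$, so it is a graph over $\eta$. On it $w=O(\varepsilon^n)$, by Proposition 2 and $K\ge n$. It differs from every ghost because $n\ge N-1>\alpha$. All zeros are now accounted for.

(b) The equation for $\zeta$ has real coefficients. By uniqueness in the implicit function theorem, a simple real root continues to a real sheet. A nonreal root stays nonreal.

For $N\ge5$, take $\alpha=N-3$. Then $Q=\{(0,N-2),(1,1)\}$, and the equation is linear in $\zeta$. For $N=4$, take $\alpha=1/3$. Then $Q=\{(0,1),(3,0)\}$, and the equation is linear in $\zeta^3$. In both cases there is a real root.

(c) For $N=2$ we have $\alpha_*=0$ and $S^1=S^{\rm row}$, so (10) gives the claim. For $N\ge3$, the set $S^1$ is the minimizer at $\alpha_*$ with the least $r(S)$. Thus $\mathcal E_{\alpha_*}=\Delta_{S^1}V_{S^1}\zeta+O(\zeta^2)$. By (6) and Rouché's theorem, there is exactly one zero in $|\zeta|\le c$ for small $c$. Since $\alpha_*$ is a ghost exponent, (a) shows that it is optimal.

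(d) We have $K\min(1,\alpha)>\alpha$. So in the variables $(\eta,\zeta,\delta)$, formula (5) gives $L=\lambda\zeta\partial_\zeta+O(\delta)$ with holomorphic coefficients. Hence
$$\varepsilon^{-\nu}L^i\Phi=(\lambda\zeta\partial_\zeta)^i\mathcal E_\alpha+O(\delta).$$
Since $r^-\ge1$, this operator keeps both extreme coefficients of $\mathcal E_\alpha$ nonzero. The number of nonzero roots is unchanged, and Rouché's theorem concludes. ∎

Listing the weights by hand gives the following table. Recall that $N=n$ in standard form and $N=n+1$ in general.

| $N$ | ghost exponents (number of complex sheets) | total |
|---|---|---|
| 2 | none | 0 |
| 3 | $\tfrac12$ (2) | 2 |
| 4 | $1$ (2), $\tfrac13$ (3) | 5 |
| 5 | $2$ (1), $1$ (2), $\tfrac12$ (2), $\tfrac14$ (4) | 9 |
| 6 | $3$ (1), $\tfrac32$ (2), $\tfrac23$ (3), $\tfrac13$ (3), $\tfrac15$ (5) | 14 |

The points $(r(S),d(S))$, for corner cuts $S$, are the vertices of the corner cut polygon [13]. The critical values are the absolute slopes of its bounded edges. The number of plane corner cuts of size $N$ lies between two positive multiples of $N\log N$ [17]. So the ghosts occupy on the order of $n\log n$ different scales.

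### D. Genericity

**Proposition 7.**

(a) *Let (1) be analytic and satisfy (NR), with $Z_1(P_0)\neq0$. Among the real polynomial changes of coordinates of degree at most $N-1$ near the identity, an open dense set makes the hypothesis of Theorem 5 hold. For $m=1$, the same is true of (G1) and (G2).*

(b) *For standard systems with $m=1$, conditions (G1) and (G2) hold for an open dense set of finite jets of $(f,g)$ at $(P_0,0)$ with $f(P_0,0)=0$.*

*Proof.* Consider the array with $N$ rows whose columns are the vectors $h_{\beta,d}(\eta_0,0)$, $|\beta|+d\le N-1$. Each condition says that a polynomial in its entries is nonzero: a minor $\Delta_S$, or the discriminant of some $\mathcal P_\alpha$.

*Step 1: these polynomials are not identically zero.* Take the first row to be nonzero in just one column $\ast$, and let the other $N-1$ rows be free. The column $\ast$ is the origin in the general case, and $(1,0)$ in the standard case. Every corner cut under consideration contains $\ast$. So $\Delta_S$ is, up to a nonzero factor, a minor of the free rows, which is a nonzero polynomial.

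Now let $\alpha$ be a ghost exponent. Only $\lfloor\alpha\rfloor+2\le N$ points have weight at most $\alpha$. Hence $\nu_N=\nu_{N+1}>\alpha$, and $\ast\in B$. Choose $|B|-1$ of the free rows to be the unit vectors at the points of $B\setminus\{\ast\}$. Let the remaining $j$ rows vanish on $B$ and form an arbitrary $j\times q$ matrix $C$ on $Q$. Then $\Delta_{B\cup T}$ is a fixed nonzero multiple of the minor $\det C_T$.

Let $k_r$ be the number of points of $B$ with first coordinate $r$, so that $k_{r_i}=d_i$. The operator $\mathcal D=\prod_r(\partial_t-r\lambda)^{k_r}$ is monic, and its kernel is spanned by the functions indexed by $B$. Moreover,
$$\mathcal D\big(t^{d_i}e^{r_i\lambda t}\big)=c_i\,e^{r_i\lambda t},\qquad c_i=d_i!\prod_{r\ne r_i}\big((r_i-r)\lambda\big)^{k_r}\neq0 .$$
In the Wronskian $V_{B\cup T}$, replace the derivatives of orders $|B|,\dots,N-1$ by $\mathcal D,\partial_t\mathcal D,\dots,\partial_t^{j-1}\mathcal D$. This leaves the determinant unchanged and makes it block triangular. Thus
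$$V_{B\cup T}=V_B\,(b\lambda)^{\binom j2}\prod_{i\in T}c_i\prod_{\substack{i,i'\in T\\ i<i'}}(i'-i),$$
where $V_B\ne0$ is the Wronskian of the functions indexed by $B$.

The Wronskian in $z$ of the monomials $z^i$, $i\in T$, is $\prod_{i<i'}(i'-i)\,z^{\sum i-\binom j2}$. By Cauchy–Binet, $\mathcal P_\alpha(z)$ is therefore a nonzero constant times the Wronskian of the $j$ polynomials
$$\sum_{i<q}C_{\mu i}\,c_i\,z^i,\qquad\mu=1,\dots,j.$$

We now use a classical fact (see [18]): the Wronski map from the Grassmannian $\mathrm{Gr}(j,q)$ to $\mathbb P^{j(q-j)}$ is onto. Indeed, it is given by linear forms in the Plücker coordinates. These forms have no common zero, because independent polynomials have a nonzero Wronskian. So the map is finite, and both varieties have dimension $j(q-j)$.

Some complex $C$ therefore makes $\mathcal P_\alpha$ proportional to $z^{j(q-j)}-1$. Hence the discriminant is a nonzero polynomial.

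*Step 2: proof of (a).* After a change of coordinates $\Theta$, we may use the chart $\Theta\circ\Psi$. The free rows are then the Taylor coefficients of $\Theta\circ\Sigma$, where $\Sigma(s,w)=\Psi(\varphi_s\eta_0,w,0)$. The map $\Sigma$ is an immersion because $Z_1\neq0$. So the linear map from complex polynomial maps $\Theta$ to these coefficients is onto.

By Step 1, each condition is the nonvanishing of a nonzero polynomial in the coefficients of $\Theta$. Such a condition holds on an open dense set of real $\Theta$.

*Step 3: proof of (b).* Use the chart constructed in Proposition 2, starting with $\eta=y$ and $e=\partial_x$. The construction divides only by multiples of $\lambda=f_x$. So each condition is the nonvanishing of a rational function of a finite jet. It suffices to find one system satisfying each condition.

Take $P_0=0$ and $f=-x$. Then $\Psi(\eta,w,0)=(w,\eta)$, and the first row is supported at $(1,0)$. Let $\gamma(s,w)\in\mathbb R^p$ be any polynomial with $\gamma(0,0)\neq0$, and put $y(s)=\int_0^s\gamma(s',0)\,ds'$. This curve is embedded near $s=0$, so there is an analytic function $\chi$ with $\chi(y(s))=s$.

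Set $g(x,y)=\gamma(\chi(y),x)$. Then $y(s)$ is the reduced trajectory, and $g(w,y(s))=\gamma(s,w)$. So the free rows are the coefficients of $\gamma$, which are arbitrary apart from $\gamma(0,0)\ne0$. Step 1 concludes. ∎

### E. Van der Pol system

Consider $x'=x+y-x^3/3$, $y'=-\varepsilon x$, away from $x=0,\pm1$. Here $\lambda=1-x^2$, $e=(1,0)$ and $dx/d\tau=x/(1-x^2)$. We find
$$\det(Z_1,Z_2)=\frac{2x^4}{(1-x^2)^3},\qquad\det(Z_1,e)=x.$$
By (9), the flow curvature manifold is displaced from $M_\varepsilon$ by $-2\varepsilon^2x^3/(1-x^2)^5$ in the $x$ direction, to leading order. The critical manifold has slope $x^2-1$, so the vertical difference is
$$-\frac{2\varepsilon^2x^3}{(1-x^2)^4}=\varepsilon^2\left[\frac{x}{(1-x^2)^3}-\frac{x(1+x^2)}{(1-x^2)^4}\right].$$
This is the difference between expansions (58) and (56) of [1]. Since $N=2$, there are no ghosts near this part of the critical manifold.

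### F. A three-dimensional system without folds

Put $w=x-y_1^3/6$ and consider
$$x'=-w+\tfrac12\varepsilon y_1^2,\qquad y_1'=\varepsilon,\qquad y_2'=\varepsilon\big(y_1-\tfrac12w^2\big).$$
Then $w'=-w$. So $w=0$ is an exact slow manifold, the fast eigenvalue is $-1$ everywhere, and there are no equilibria. Directly,
$$\phi=\varepsilon^2\begin{vmatrix}-w+\frac12\varepsilon y_1^2& w+\varepsilon^2y_1&-w+\varepsilon^3\\ 1&0&0\\ y_1-\frac12w^2&\varepsilon+w^2&-2w^2\end{vmatrix}=\varepsilon^2\big[w^3+\varepsilon^2(2y_1+\varepsilon)w^2-\varepsilon w+\varepsilon^4\big].$$
The three roots are
$$w=\varepsilon^3+O(\varepsilon^7),\qquad w=\pm\sqrt\varepsilon+O(\varepsilon^2),$$
in agreement with (9) and Theorem 6. Both ghosts are real.

By Section III A, the ILDM is $w=-\varepsilon^2y_1+O(\varepsilon^3)$. For $y_1\ne0$ it is not contained in the flow curvature manifold.

### G. Lorenz system

Put $\varepsilon=1/\sigma$ in the Lorenz system, with its usual parameters $\sigma,r,b$, and rescale time. This gives the standard form
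$$x'=y-x,\qquad y'=\varepsilon(rx-y-xz),\qquad z'=\varepsilon(xy-bz).$$
The critical manifold is the plane $x=y$. The reduced field is $\dot y=(r-1-z)y$, $\dot z=y^2-bz$, and (T$_2$) reads $\dot y\ddot z-\dot z\ddot y\ne0$.

The reduced trajectories are planar, so $\det(Z_1,Z_2,Z_3)=0$. On compact sets where (T$_2$) holds, (9) therefore shows that the error is $O(\sigma^{-4})$ as $\sigma\to\infty$. By Theorem 6(c), no other sheet comes within $c\,\sigma^{-1/2}$ of $M_\varepsilon$. The count in Theorem 6(a) does not apply here, because $f$ and $g$ are affine in $x$ and so (G1) fails.

## V. Discussion

Under transversality, the first-order identity of [1] extends through order $\varepsilon^{n-1}$. It stops there unless the reduced trajectory itself has $\det(Z_1,\dots,Z_n)=0$. Each Lie derivative of the determinant gains one more order. With several fast variables, the $p$-th curvature gives a manifold of the correct dimension, with error $O(\varepsilon^{p+1})$.

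Two conclusions of [1] need correction. First, the Flow Curvature Method is not the ILDM when $n\ge3$: with one fast variable their errors are generically of orders $\varepsilon^n$ and $\varepsilon^2$. Second, ghosts do not require a loss of normal hyperbolicity. They come from the competition between the slow drift and the harmonics $e^{r\lambda t}$ of the fast motion, and Lie differentiation does not remove them.

This has a practical consequence. For a generic standard system with one fast variable and $n\ge5$, a real ghost lies at distance of order $\varepsilon^{n-3}$ from the slow manifold. For $n\ge7$ it is closer to $M_\varepsilon$ than the ILDM is. The ILDM is then not accurate enough to single out the principal sheet as the nearest root of $\phi=0$ in any guaranteed way, whereas Theorem 6(c) gives a neighbourhood in which that root is unique.

The results are asymptotic in $\varepsilon$ and local on the normally hyperbolic part of $M_0$. They do not describe folds, or how sheets reconnect where transversality fails. For $m\ge2$, Theorem 5 gives the scales but no sheet count. It does not cover the standard form with $m\ge2$, for which only Theorem 4 is proved here.
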